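\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage{times}
\usepackage{geometry}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \eps {\varepsilon}
\def \vphi {\varphi}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Waists of convex bodies via Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag proved that every convex body in $\RR^n$ has a linear image of volume one on which every continuous map to $\RR^\ell$ has a fiber of $(n-\ell)$-dimensional volume at least $c^{n-\ell}$. We give a short proof of this theorem, with $c = 1/e$. Convex partitions and equivariant topology are replaced by affine reweightings of a measure and Brouwer's fixed point theorem. The $M$-ellipsoid and the bounds on isotropic constants are replaced by a John-type extremal problem for entropy. The same method gives the sharp waist inequality for the cube.
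\end{abstract}

\section{Introduction}

A waist inequality asserts that the fibers of a continuous map into a space of lower dimension cannot all be small. Gromov \cite{Gr} proved sharp inequalities of this kind for the sphere and for the Gaussian measure, and Klartag \cite{K} brought his method to convex bodies. Fibers are measured by their lower Minkowski content: for $A \subseteq \RR^n$,
$$ Vol^*_{n-\ell}(A) = \liminf_{r \rightarrow 0^+} \frac{Vol_n(A + r B^n)}{\beta_\ell r^\ell}, $$
where $B^n$ is the closed Euclidean unit ball and $\beta_\ell = Vol_\ell(B^\ell)$. The purpose of this note is to give a simple proof of the main result of \cite{K}, which is the following theorem with an unspecified universal constant in place of $e$.

\begin{theorem} \label{thm_main}
Every convex body $K \subseteq \RR^n$ of volume one has an image $\tilde K$ under a volume-preserving linear map such that the following holds. For every $1 \leq \ell \leq n$ and every continuous $f: \tilde K \rightarrow \RR^\ell$ there is $t \in \RR^\ell$ with
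$$ Vol^*_{n-\ell}(f^{-1}(t)) \geq e^{-(n-\ell)}. $$
\end{theorem}

As in \cite{K}, we pass through flat sections. Let $S_\ell(K)$ be the supremum of $Vol_\ell(K \cap E)$ over all $\ell$-dimensional affine subspaces $E \subseteq \RR^n$. Theorem \ref{thm_main} is an immediate consequence of the next two theorems. The first is essentially \cite[Theorem 1.2]{K}.

\begin{theorem} \label{thm_section}
For every convex body $K \subseteq \RR^n$, every $1 \leq \ell \leq n$ and every continuous $f: K \rightarrow \RR^\ell$ there is $t \in \RR^\ell$ with
$$ Vol^*_{n-\ell}(f^{-1}(t)) \geq Vol_n(K) / S_\ell(K). $$
\end{theorem}

The proof in \cite{K} follows Gromov's scheme. The body is cut into $2^N$ thin convex pieces, or ``pancakes'', whose centers must all lie in one fiber. This requires a Borsuk--Ulam type theorem for the symmetry group of a binary tree, a continuous choice of centers, and an approximation argument. The scheme is explained by Memarian \cite{Mem}. Akopyan and Karasev \cite{AK} simplified the choice of centers in the Gaussian case by means of Caffarelli's contraction theorem, while keeping the partition and the equivariant topology.

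\medskip We use no partition. Supposing that all fibers are small, we construct for each $t$ a single pancake that gives little mass to a neighborhood of $f^{-1}(t)$. Instead of cutting a measure, we multiply it by affine functions $1 + \langle u, x - b \rangle$, where $b$ is its barycenter. The effect on any integral is linear in $u$, and this allows us to choose $u$ continuously in $t$. By Brouwer's theorem, the barycenter of one of these pancakes lies in the very fiber that the pancake was built to avoid, and a contradiction follows.

\medskip Affine reweighting is the elementary step of Eldan's stochastic localization \cite{E}. Klartag \cite{K2} used Eldan's process to produce pancakes centered on a fiber of a holomorphic map. There the complex structure keeps the center on the fiber. Our construction is deterministic, and $f$ is only continuous.

\begin{theorem} \label{thm_position}
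Every convex body $K \subseteq \RR^n$ of volume one has an image $\tilde K$ under a volume-preserving linear map such that $S_\ell(\tilde K) \leq e^{n-\ell}$ for $\ell = 1, \ldots, n$.
\end{theorem}

In \cite{K} a bound of the form $C^{n-\ell}$ is obtained for a large convex subset of $\tilde K$. The argument uses Milman's $M$-ellipsoid, Bobkov's Gaussian position, K.~Ball's bodies and Bourgain's bound for the isotropic constant of $\psi_2$-measures. Today one may instead put $K$ in isotropic position and apply to its marginals the slicing theorem of Klartag and Lehec \cite{KL}, of which Kipp and E.~Milman \cite{KM} recently gave a short proof. We need none of these results. We choose the position so that all marginals of $\tilde K$ have non-negative entropy. The model is Ball's theorem \cite{Ball} that every convex body has a position in which all hyperplane shadows are large, which is proved by combining John's theorem with the Brascamp--Lieb inequality.

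\medskip Our localization also gives the other waist inequality highlighted in \cite{K}, which was conjectured by Guth.

\begin{theorem}[{\cite[Theorem 1.4]{K}}] \label{thm_cube}
If $1 \leq \ell \leq n$ and $f: (0,1)^n \rightarrow \RR^\ell$ is continuous, then $Vol^*_{n-\ell}(f^{-1}(t)) \geq 1$ for some $t \in \RR^\ell$.
\end{theorem}

Sections \ref{sec_loc} and \ref{sec_fibers} contain the localization argument. Theorems \ref{thm_section} and \ref{thm_cube} are deduced from it in Section \ref{sec_jensen}. Section \ref{sec_entropy}, which is independent of the others, proves Theorem \ref{thm_position}. Apart from Brouwer's theorem, we rely only on textbook facts about log-concavity and entropy, stated where they are needed.

\medskip We write $b(\nu)$ and $Cov(\nu)$ for the barycenter and the covariance matrix of a probability measure $\nu$. The measure with density $\psi$ with respect to $\mu$ is denoted by $\psi \mu$. A coordinate subspace is one spanned by vectors of the standard basis.

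\section{Localization by a fixed point}
\label{sec_loc}

Throughout this section $1 \leq \ell \leq n$ and $D = [-1,1]^\ell$.

\begin{definition}
Let $\mu$ be a probability measure on $\RR^n$ with a log-concave density. A probability measure $\nu$ is an \emph{$\ell$-pancake of $\mu$} if it is supported in an $\ell$-dimensional affine subspace and is a weak limit of probability measures $\psi_m \mu$, where the functions $\psi_m$ are log-concave and vanish outside a common compact set.
\end{definition}

The dimension of our pancakes is dictated by the following observation.

\begin{lemma} \label{lem_select}
Let $F$ be a Euclidean space of dimension $\ell+1$, let $v: D \rightarrow F$ be continuous and let $\eps > 0$. Then there is a continuous $u: D \rightarrow F$ with $|u(t)| = 1$ and $\langle u(t), v(t) \rangle \leq \eps$ for all $t \in D$.
\end{lemma}

\begin{proof}
Take a polynomial map $p: D \rightarrow F$ with $|v - p| \leq \eps/2$. The set $p(D)$ has measure zero in $F$, so there is $y \in F \setminus p(D)$ with $|y| \leq \eps/2$. Put $u = (y - p)/|y-p|$. Then $\langle u, v \rangle = -|y - p| + \langle u, v - p + y \rangle \leq \eps$.
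\end{proof}

\begin{proposition} \label{prop_loc}
Let $\mu$ be a probability measure on a convex body $K \subseteq \RR^n$ whose density $\vphi$ is positive, continuous and log-concave on $K$. Let $f: K \rightarrow D$ and $g: D \times K \rightarrow \RR$ be continuous. Then $\mu$ has an $\ell$-pancake $\nu$ such that
\begin{equation} \label{eq_loc}
\int_K g \big( f(b(\nu)), x \big) \, d\nu(x) \leq \max_{t \in D} \int_K g(t,x) \, d\mu(x).
\end{equation}
\end{proposition}

\begin{proof}
If $\ell = n$, take $\nu = \mu$. Assume that $\ell < n$ and, after a dilation, that $K$ has diameter at most $1/2$. Let $\alpha$ be the right-hand side of (\ref{eq_loc}). Fix $m \geq 1$, and let $F_1, \ldots, F_N$ be a list in which every coordinate subspace of dimension $\ell+1$ appears exactly $m$ times.

\medskip \emph{Step 1: reweighting.} We define probability measures $\mu_{j,t}$ on $K$, for $0 \leq j \leq N$ and $t \in D$, whose densities are continuous in $(t,x) \in D \times K$. Start with $\mu_{0,t} = \mu$. Given $\mu_{j-1,t}$, set
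$$ b_j(t) = b(\mu_{j-1,t}), \qquad v_j(t) = \int_K g(t,x) \, (x - b_j(t)) \, d\mu_{j-1,t}(x). $$
Both are continuous in $t$. Lemma \ref{lem_select}, applied to the orthogonal projection of $v_j$ onto $F_j$, gives unit vectors $u_j(t) \in F_j$, continuous in $t$, with $\langle u_j(t), v_j(t) \rangle \leq 1/(mN)$. Define
$$ \mu_{j,t} = a_{j,t} \, \mu_{j-1,t}, \qquad \text{where} \quad a_{j,t}(x) = 1 + \langle u_j(t), x - b_j(t) \rangle. $$
On $K$ we have $1/2 \leq a_{j,t} \leq 3/2$, and $\int a_{j,t} \, d\mu_{j-1,t} = 1$, so $\mu_{j,t}$ is a probability measure. Passing from $\mu_{j-1,t}$ to $\mu_{j,t}$ changes the integral of $g(t, \cdot)$ by exactly $\langle u_j(t), v_j(t) \rangle$. Hence
$$ \int_K g(t,x) \, d\mu_{N,t}(x) \leq \alpha + 1/m \qquad \text{for all} \ t \in D. $$
By Brouwer's theorem, the continuous map $t \mapsto f(b(\mu_{N,t}))$ from $D$ to itself has a fixed point $t_m$. The measure $\nu_m = \mu_{N,t_m}$ therefore satisfies
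\begin{equation} \label{eq_approx}
\int_K g \big( f(b(\nu_m)), x \big) \, d\nu_m(x) \leq \alpha + 1/m.
\end{equation}

\emph{Step 2: the measure $\nu_m$ is thin.} Omit $t_m$ from the notation, so that the density of $\nu_m$ on $K$ is $\rho = \vphi \prod_j a_j$. Let $y \in K$ be a point where $\rho$ is maximal. For $x \in K$ and $z = (x+y)/2$,
$$ a_j(z)^2 = a_j(x) a_j(y) + \frac{\langle u_j, x-y \rangle^2}{4} \geq a_j(x) a_j(y) \left( 1 + \frac{\langle u_j, x-y \rangle^2}{9} \right). $$
Multiply these inequalities, and use $\vphi(z)^2 \geq \vphi(x) \vphi(y)$ and $\rho(y) \geq \rho(x)$, to obtain
$$ \rho(z)^2 \geq \frac{\rho(x)^2}{9} \sum_{j=1}^N \langle u_j, x-y \rangle^2. $$
Let $F$ be a coordinate subspace of dimension $\ell+1$. We keep only the $m$ indices with $F_j = F$, apply the Cauchy--Schwarz inequality and integrate over $x$:
$$ \sum_{j \, : \, F_j = F} \int_K |\langle u_j, x-y \rangle| \, \rho(x) \, dx \leq 3 \sqrt{m} \int_K \rho \left( \frac{x+y}{2} \right) dx \leq 3 \cdot 2^n \sqrt{m}. $$
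Take the smallest of the $m$ summands. Since $|x - y| \leq 1$, we have found a unit vector $u \in F$ with
\begin{equation} \label{eq_thin}
\langle Cov(\nu_m) u, u \rangle \leq \int_K \langle u, x-y \rangle^2 \, d\nu_m(x) \leq \frac{3 \cdot 2^n}{\sqrt{m}}.
\end{equation}

\emph{Step 3: the limit.} As $K$ is compact, a subsequence of $(\nu_m)$ converges weakly to a probability measure $\nu$, and the barycenters and covariance matrices converge along it. Since $f$ is continuous and $g$ is uniformly continuous, (\ref{eq_approx}) gives (\ref{eq_loc}). By (\ref{eq_thin}), all principal minors of order $\ell+1$ of $Cov(\nu)$ vanish. Their sum is the elementary symmetric polynomial of degree $\ell+1$ in the eigenvalues, and these are non-negative. Thus $Cov(\nu)$ has rank at most $\ell$, and $\nu$ is supported in an $\ell$-dimensional affine subspace. Finally, the density $1_K \prod_j a_j$ of $\nu_m$ with respect to $\mu$ is log-concave. So $\nu$ is an $\ell$-pancake of $\mu$.
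\end{proof}

\section{From pancakes to fibers}
\label{sec_fibers}

The next theorem plays the role of \cite[Theorem 4.2]{K}. Note that one fiber serves for all radii, as the definition of $Vol^*_{n-\ell}$ requires.

\begin{theorem} \label{thm_fibers}
Let $\Omega \subseteq \RR^n$ be a closed convex set with non-empty interior, and let $\mu$ be a probability measure on $\Omega$ whose density is positive, continuous and log-concave on $\Omega$. Let $1 \leq \ell \leq n$ and $I: (0,\infty) \rightarrow (0, \infty)$. Assume that every $\ell$-pancake $\nu$ of $\mu$ satisfies
\begin{equation} \label{eq_hyp}
\nu(b(\nu) + r B^n) \geq I(r) \qquad \text{for all} \ r > 0.
\end{equation}
Then for every continuous $f: \Omega \rightarrow \RR^\ell$ there is $t \in \RR^\ell$ with
$$ \mu(f^{-1}(t) + r B^n) \geq I(r) \qquad \text{for all} \ r > 0. $$
\end{theorem}

\begin{proof}
Composing $f$ with a homeomorphism from $\RR^\ell$ onto $(-1,1)^\ell$ does not change its non-empty fibers, so we may assume that $f(\Omega) \subseteq D = [-1,1]^\ell$. Suppose that the conclusion fails. Then for each $t \in D$ there is $r_t > 0$ such that the closed set $f^{-1}(t) + r_t B^n$ has $\mu$-measure less than $I(r_t)$. Choose a continuous $\chi_t: \RR^n \rightarrow [0,1]$, with compact support $C_t$ disjoint from this set, such that
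\begin{equation} \label{eq_chi}
\int (1 - \chi_t) \, d\mu < I(r_t).
\end{equation}
The set
$$ W_t = D \setminus f \big( \Omega \cap (C_t + r_t B^n) \big) $$
is open in $D$ and contains $t$. Finitely many of these sets cover $D$. Denote them by $W_i$, and denote the corresponding data by $r_i, \chi_i, C_i$. Let $(\theta_i)$ be a continuous partition of unity on $D$ subordinate to $(W_i)$, and put
$$ g(t,x) = \sum_i \theta_i(t) \big[ 1 - \chi_i(x) - I(r_i) \big]. $$
Let $K$ be a convex body obtained by intersecting $\Omega$ with a large ball containing all the $C_i$, and let $\mu'$ be $\mu$ conditioned on $K$. Then $\int \chi_i \, d\mu' \geq \int \chi_i \, d\mu$, so by (\ref{eq_chi}) we have $\int g(t,x) \, d\mu'(x) < 0$ for every $t \in D$.

\medskip Proposition \ref{prop_loc} now gives an $\ell$-pancake $\nu$ of $\mu'$, hence of $\mu$, whose barycenter $b \in K$ satisfies $\int g(f(b), x) \, d\nu(x) < 0$. Thus there is an index $i$ with
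$$ f(b) \in W_i \qquad \text{and} \qquad \int (1 - \chi_i) \, d\nu < I(r_i). $$
The first relation implies that $b \notin C_i + r_i B^n$, so $\chi_i$ vanishes on $b + r_i B^n$. The second then gives $\nu(b + r_i B^n) < I(r_i)$, contradicting (\ref{eq_hyp}).
\end{proof}

\section{The mass of a pancake near its barycenter}
\label{sec_jensen}

A finite Borel measure $\sigma$ on $\RR^n$ is log-concave if
$$ \sigma(\lambda A_1 + (1-\lambda) A_2) \geq \sigma(A_1)^\lambda \sigma(A_2)^{1-\lambda} $$
for all non-empty compact $A_1, A_2 \subseteq \RR^n$ and $0 < \lambda < 1$. A measure with a log-concave density is log-concave (Pr\'ekopa \cite{P}), and a weak limit of log-concave measures is log-concave (Borell \cite{Bor}). In particular, pancakes are log-concave.

\medskip We verify (\ref{eq_hyp}) by a weighted form of the argument in \cite[Lemma 5.4]{K}, which rests on an inequality of Spingarn \cite{Sp}.

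\begin{lemma} \label{lem_jensen}
Let $\sigma$ be a log-concave measure with compact support in an $\ell$-dimensional affine subspace $E \subseteq \RR^n$. Let $w: \RR^n \rightarrow [0,1]$ be a Borel function such that $\nu = w \sigma$ is a probability measure. For $r > 0$ set $w_r(x) = \sup_{x + rB^n} w$. Then
$$ \sigma(b(\nu) + r B^n) \geq \frac{\beta_\ell r^\ell}{\int_E w_r}. $$
\end{lemma}

\begin{proof}
For $x \in E$ let $p(x) = \nu(x + rB^n)$ and $q(x) = \sigma(x + rB^n)$, so that $p \leq w_r q$. The function $p / (\beta_\ell r^\ell)$ is the density in $E$ of the convolution of $\nu$ with the uniform probability measure on a centered $\ell$-dimensional ball of radius $r$. It is therefore a probability density with barycenter $b(\nu)$. Since $q$ is log-concave, $1/q$ is a convex function on the convex set $\{ q > 0 \}$, which contains $\{ p > 0 \}$. By Jensen's inequality,
\[ \frac{\beta_\ell r^\ell}{q(b(\nu))} \leq \int_{\{ q > 0 \}} \frac{p}{q} \leq \int_E w_r. \qedhere \]
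\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_section}]
After a translation, $\delta B^n \subseteq K$ for some $\delta > 0$, and then $K + r B^n \subseteq (1 + r/\delta) K$. Let $\mu$ be the uniform probability measure on $K$, and let $\nu$ be an $\ell$-pancake of $\mu$, supported in the $\ell$-dimensional affine subspace $E$. Lemma \ref{lem_jensen} with $\sigma = \nu$ and $w = 1_K$ gives
$$ \nu(b(\nu) + r B^n) \geq \frac{\beta_\ell r^\ell}{Vol_\ell(E \cap (K + r B^n))} \geq \frac{\beta_\ell r^\ell}{(1 + r/\delta)^\ell S_\ell(K)} =: I(r). $$
By Theorem \ref{thm_fibers}, there is $t$ with $Vol_n(f^{-1}(t) + r B^n) \geq Vol_n(K) I(r)$ for all $r > 0$. Divide by $\beta_\ell r^\ell$ and let $r \rightarrow 0^+$.
\end{proof}

The next proof is not needed for Theorem \ref{thm_main}. The passage from the Gaussian measure to the cube is the one used in \cite{K}.

\begin{proof}[Proof of Theorem \ref{thm_cube}]
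Let $\mu$ have density $e^{-\pi |x|^2}$ on $\RR^n$, and let $\nu = \lim \psi_m \mu$ be an $\ell$-pancake of $\mu$ with barycenter $b$. Put $w(x) = e^{-\pi |x-b|^2}$. The measure $\sigma = w^{-1} \nu$ is log-concave, being the weak limit of the measures with the log-concave densities $\psi_m(x) e^{\pi |b|^2 - 2\pi \langle x, b \rangle}$. By Lemma \ref{lem_jensen},
$$ \nu(b + rB^n) \geq e^{-\pi r^2} \sigma(b + r B^n) \geq \frac{e^{-\pi r^2} \beta_\ell r^\ell}{\int_{\RR^\ell} e^{-\pi \max \{ |x| - r, 0 \}^2} dx} =: I(r). $$
Note that $I(r) / (\beta_\ell r^\ell) \rightarrow 1$ as $r \rightarrow 0^+$. Define $\Phi: \RR^n \rightarrow (0,1)^n$ by applying $s \mapsto \int_{-\infty}^s e^{-\pi u^2} du$ to each coordinate. This is a $1$-Lipschitz homeomorphism that carries $\mu$ to the Lebesgue measure on the cube. Theorem \ref{thm_fibers}, applied to $f \circ \Phi$, gives $t$ such that $Z = \Phi^{-1}(f^{-1}(t))$ satisfies, for all $r > 0$,
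\[ I(r) \leq \mu(Z + r B^n) = Vol_n(\Phi(Z + r B^n)) \leq Vol_n(f^{-1}(t) + r B^n). \qedhere \]
\end{proof}

\section{An entropy position}
\label{sec_entropy}

The entropy of a random vector $Y$ in $\RR^k$ with density $\rho$ is $h(Y) = -\int \rho \log \rho$. It satisfies $h(UY) = h(Y) + \log |\det U|$ for invertible $U$, and it does not decrease when an independent random vector is added to $Y$. It is at most $\frac12 \log \det (2 \pi e \, Cov(Y))$, with equality for Gaussian vectors.

\medskip Suppose that $Y$ is bounded and has a bounded density. Let $G$ be an independent standard Gaussian vector and put $Y_s = Y + \sqrt{s} G$. The logarithmic gradient of the density of $Y_s$, evaluated at $Y_s$, equals $-\EE[G | Y_s] / \sqrt{s}$. The Fisher information matrix of $Y_s$ is therefore
$$ J(Y_s) = \frac{1}{s} \, \EE [\eta \eta^T], \qquad \text{where} \quad \eta = \EE[G | Y_s]. $$
We use de Bruijn's identity (see Stam \cite{St}) in the form
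\begin{equation} \label{eq_bruijn}
h(Y_\tau) - h(Y) = \frac12 \int_0^\tau \Tr J(Y_s) \, ds \qquad \qquad (\tau > 0).
\end{equation}
It follows from the heat equation by an integration by parts, the continuity of $h(Y_s)$ at $s = 0$ being a consequence of dominated convergence.

\medskip Below, $P$ always denotes a $k \times n$ matrix with orthonormal rows, where $1 \leq k \leq n$ is arbitrary. The following lemma is a dual form of the entropic Brascamp--Lieb inequality. Its proof is the heat flow argument of Carlen, Lieb and Loss \cite{CLL} and of Carlen and Cordero-Erausquin \cite{CC}.

\begin{lemma} \label{lem_matrix}
Let $X$ be uniformly distributed in a convex body in $\RR^n$, and assume that $h(X) > 0$. Then there is a symmetric matrix $M$ with $\Tr M > 0$ such that $\Tr(P M P^T) \leq h(PX)$ for all $P$.
\end{lemma}

\begin{proof}
Let $X_s = X + \sqrt{s} G$, and for $\tau > 0$ set
$$ M = \frac12 \log(2 \pi e \tau) \cdot Id - \frac12 \int_0^\tau J(X_s) \, ds. $$
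The integrand is positive semi-definite, so the integral converges by (\ref{eq_bruijn}). The vector $PG$ is standard Gaussian in $\RR^k$, and $\EE[PG | PX_s]$ is the conditional expectation of $P \, \EE[G | X_s]$ given $PX_s$. Conditional expectation is a contraction in $L^2$, so $\Tr J(PX_s) \leq \Tr(P J(X_s) P^T)$. Moreover, $h(PX_\tau) \geq h(\sqrt{\tau} PG) = \frac{k}{2} \log (2 \pi e \tau)$. Hence (\ref{eq_bruijn}), applied to $PX$, gives
$$ h(PX) = h(PX_\tau) - \frac12 \int_0^\tau \Tr J(PX_s) \, ds \geq \Tr(P M P^T). $$
Applied to $X$, the same identity gives
$$ \Tr M = h(X) - h(X_\tau) + \frac{n}{2} \log(2 \pi e \tau) \geq h(X) - \frac12 \log \det \left( Id + \frac{Cov(X)}{\tau} \right), $$
which is positive when $\tau$ is large.
\end{proof}

The next proposition is an entropic analogue of Ball's theorem on shadows \cite{Ball}. For related comparisons with Gaussian vectors, see Aras and Courtade \cite{AC}.

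\begin{proposition} \label{prop_position}
Let $X$ be uniformly distributed in a convex body $K \subseteq \RR^n$ of volume one. Then there is $T \in SL_n(\RR)$ such that $h(PTX) \geq 0$ for all $P$.
\end{proposition}

\begin{proof}
Call a positive semi-definite matrix $A$ \emph{admissible for $X$} if
\begin{equation} \label{eq_adm}
\det(L A L^T) \leq e^{2 h(LX)}
\end{equation}
for every $1 \leq k \leq n$ and every surjective linear map $L: \RR^n \rightarrow \RR^k$. Replacing $L$ by $UL$, with $U$ invertible, multiplies both sides by $(\det U)^2$. It thus suffices to check (\ref{eq_adm}) for $L = P$.

\medskip The admissible matrices form a closed set. It is bounded, because the case $k=1$ of (\ref{eq_adm}) bounds the diagonal entries. It contains a small positive multiple of $Id$, because the densities of all the vectors $PX$ are bounded by $\max \{ 1, \mathrm{diam}(K) \}^n$. Hence there is an admissible $A$ of maximal determinant, and it is positive-definite. Put $T = A^{-1/2}$ and $Y = TX$. A matrix $A'$ is admissible for $Y$ if and only if $A^{1/2} A' A^{1/2}$ is admissible for $X$. So $Id$ is admissible for $Y$, which means that
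$$ h(PY) \geq 0 \qquad \text{for all} \ P, $$
and no matrix admissible for $Y$ has determinant larger than one.

\medskip It remains to show that $h(Y) = \log \det T$ vanishes. Otherwise $h(Y) > 0$, and we may take the matrix $M$ that Lemma \ref{lem_matrix} provides for $Y$. For small $0 < \eps \leq 2$ the matrix $Id + \eps M$ is positive-definite, and its determinant exceeds one since $\Tr M > 0$. On the other hand, the inequality $\log(1+s) \leq s$ shows that for all $P$,
$$ \log \det \big( P (Id + \eps M) P^T \big) \leq \eps \Tr(P M P^T) \leq \eps h(PY) \leq 2 h(PY). $$
Thus $Id + \eps M$ is admissible for $Y$, a contradiction.
\end{proof}

To finish, we use the known comparison between the entropy and the maximum of a log-concave density (see Fradelizi \cite{F} and Bobkov and Madiman \cite{BM}). We include its short proof.

\begin{proof}[Proof of Theorem \ref{thm_position}]
Let $X$ and $T$ be as in Proposition \ref{prop_position}, and put $\tilde K = T(K)$. The case $\ell = n$ is trivial, so assume that $k = n - \ell \geq 1$. Every $\ell$-dimensional affine subspace has the form $P^{-1}(y)$ for some $P$ with $k$ rows and some $y \in \RR^k$. The function
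$$ \rho(x) = Vol_\ell(\tilde K \cap P^{-1}(x)) \qquad \qquad (x \in \RR^k) $$
is the density of $Z = PTX$, and it is log-concave by the Brunn--Minkowski inequality. For $0 < \lambda < 1$, Jensen's inequality gives
$$ \int_{\RR^k} \rho^\lambda = \EE \rho(Z)^{\lambda - 1} \geq e^{(1-\lambda) h(Z)} \geq 1. $$
Therefore
$$ \rho(y)^{1-\lambda} \leq \int_{\RR^k} \rho(x)^\lambda \rho(y)^{1-\lambda} \, dx \leq \int_{\RR^k} \rho(\lambda x + (1-\lambda) y) \, dx = \lambda^{-k}. $$
Thus $\rho(y) \leq \lambda^{-k/(1-\lambda)}$, and letting $\lambda \rightarrow 1^-$ we obtain $\rho(y) \leq e^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $\tilde K$ from Theorem \ref{thm_position}; it depends on neither $\ell$ nor $f$. By Theorem \ref{thm_section}, some fiber of $f$ satisfies
\[ Vol^*_{n-\ell}(f^{-1}(t)) \geq 1 / S_\ell(\tilde K) \geq e^{-(n-\ell)}. \qedhere \]
\end{proof}

\begin{remark} {\rm
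When the barycenter of $K$ is at the origin, the linear map constructed in \cite{K} commutes with the isometries that preserve $K$. The same can be arranged here. In the proof of Proposition \ref{prop_position}, maximize only over the admissible matrices that commute with these isometries. The law of $Y$ is then invariant under them, so the matrix $M$ of Lemma \ref{lem_matrix} commutes with them too, and the argument is unchanged. }
\end{remark}

\end{document}
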